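\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hy}{\hat{y}}
\newcommand{\fp}{\mathfrak{p}}

\title{$A=U$ without coefficients but not with them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the equality of a cluster algebra with its upper cluster algebra is not a property of the exchange matrix, even when all frozen variables are inverted. For an explicit skew-symmetrizable matrix of size $7$, equality holds over $\C$ with trivial coefficients and fails with principal coefficients. One frozen variable is enough to destroy it, and so is passing to characteristic $2$. Unfolding the matrix gives a quiver whose local acyclicity depends on the coefficients and on the characteristic in the same way. The obstruction is a deep point, built from a locus where cluster variables vanish together with their mutations.
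\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field. An $(n+m)\times n$ extended exchange matrix $\tB$ determines two $K$-algebras. The cluster algebra $A(\tB)$ is generated by the cluster variables, the frozen variables and the inverses of the frozen variables. The upper cluster algebra $U(\tB)$ consists of the rational functions that are Laurent in every seed. The top $n$ rows of $\tB$ form the \emph{exchange matrix} $B$, and the other $m$ rows are the \emph{coefficients}. We call $\tB$ an \emph{extension} of $B$.

The Laurent phenomenon says that $A\subseteq U$, and Berenstein, Fomin and Zelevinsky asked when equality holds \cite[Problem 1.25]{BFZ}. Among the known answers are the following.

\begin{enumerate}
\item Equality holds for acyclic and, more generally, locally acyclic cluster algebras \cite{BFZ,muller,muller2}.
\item In skew-symmetric rank $3$, it holds exactly in the acyclic case \cite{LLM}.
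\item It holds for unpunctured surfaces with one marked point \cite{CLS}.
\item Over $\Z$, it fails for closed surfaces of positive genus \cite{ladkani,MW}.
\end{enumerate}

None of these results exhibits any dependence on the coefficients. The usual test for local acyclicity, the Banff algorithm of \cite{muller}, only reads $B$. So do the criteria in terms of green sequences proposed in \cite{CLS,mills}. Bucher, Machacek and Shapiro \cite{BMS} showed that the answer can change when the frozen variables are \emph{not} inverted. With the standard convention that they are, a basic question has, to our knowledge, remained open: is $A=U$ a property of $B$ alone? We show that it is not.

\begin{theorem}\label{thm:main}
Consider the exchange matrix
\[
B=\begin{pmatrix}
0&1&0&-1&1&0&-1\\
-1&0&1&0&0&0&0\\
0&-2&0&2&0&0&0\\
1&0&-1&0&0&0&0\\
-1&0&0&0&0&1&0\\
0&0&0&0&-2&0&2\\
1&0&0&0&0&-1&0
\end{pmatrix}
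\qquad
\begin{tikzcd}[column sep=small,row sep=small]
& a_1 \ar[dl] & & a_2 \ar[dr] & \\
x_1 \ar[dr] & & z \ar[ul] \ar[ur] & & x_2 \ar[dl]\\
& c_1 \ar[ur] & & c_2 \ar[ul] &
\end{tikzcd}
\]
with rows and columns indexed by $z,a_1,x_1,c_1,a_2,x_2,c_2$.
\begin{enumerate}
\item If $\operatorname{char}K\neq2$, then $A(B)=U(B)$.
\item An extension $\tB$ of $B$ has $A(\tB)\neq U(\tB)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\tB$ has the single frozen row $(1,0,\dots,0)$;
\item[(b)] $\tB$ has full rank, as it does for principal coefficients;
\item[(c)] $\operatorname{char}K=2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Any example of dependence on the coefficients must have $\det B=0$. Indeed, whether $A=U$ depends only on $K$, on $B$ and on the $\Q$-span of the rows of $\tB$. See Proposition \ref{prop:span}.
\end{remark}

Our method comes from the work of Neville and Simental \cite{NS} on \emph{deep points}, the points of $\Spec(A)$ that lie in no cluster torus \cite{deep,BM}. They start from a point where a cluster variable and its mutation both vanish, and prove that the zero survives in every seed \cite[Proposition 4.4]{NS}. What keeps it alive is a symmetry that is visible in particular seeds, after freezing, but need not be a dilation of the whole cluster algebra. They use such points to refute a conjecture on the deep locus. We use them to test whether a function belongs to $A$.

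The proof runs as follows. We start from the locus where $z$, $x_1$ and $x_2$ vanish together with their mutations. Our symmetries are transpositions of two vertices with the same neighbors, each visible only in certain seeds. They rescale all cluster variables by powers of three nonconstant functions, and these functions vanish on the locus. This spreads the zeros to every seed. By following a curve through the locus we also measure orders of vanishing, and we find a function in $U$ that vanishes too slowly to lie in $A$. The coefficients enter only in deciding whether the locus is empty.

\begin{example}\label{ex:sign}
In case (a) of Theorem \ref{thm:main}, call the frozen variable $y$. The three relevant exchange relations are
\[
x_1x_1'=a_1+c_1,\qquad x_2x_2'=a_2+c_2,\qquad zz'=a_1a_2+y\,c_1c_2.
\]
Suppose the left-hand sides vanish while $a_1,c_1,a_2,c_2$ do not. The first two relations give $a_1a_2=c_1c_2$, and the third then gives $y=-1$. Trivial coefficients correspond to $y=1$, so they allow this locus only in characteristic $2$.
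\end{example}

The same argument shows that local acyclicity is not a property of a quiver.

\begin{theorem}\label{thm:quiver}
Let $\hB$ be the skew-symmetric matrix of the quiver with nine vertices and arrows
\[
z\to a_i,\qquad a_i\to x_i\to c_i,\qquad a_i\to\bar x_i\to c_i,\qquad c_i\to z\qquad(i=1,2),
\]
where $z$ is listed first. If $\operatorname{char}K\neq2$, then $A(\hB)$ is locally acyclic. In each of the cases \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem \ref{thm:main}, the cluster algebra of an extension of $\hB$ is not locally acyclic.
\end{theorem}

\begin{remark}
The matrix $\hB$ comes from the sphere with five punctures. Its folding $B$ comes from the sphere with three punctures and two orbifold points, in the sense of \cite{FeST}. Deep points of punctured surfaces are studied in \cite{beyer}; we need only one, and construct it directly. Our rescalings are changes of tagging \cite{FT,MW}, or equivalently the Weyl group action of \cite{GS}. Moon and Wong \cite{MW} also exploit the prime $2$ for closed surfaces, and it is known that the singularities of cluster varieties depend on the characteristic \cite{BFMS}.
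\end{remark}

Section \ref{sec:prelim} collects what we need about coefficients and zero sets. In Section \ref{sec:squares} we construct the three rescalings. Section \ref{sec:trivial} treats trivial coefficients. In Section \ref{sec:deep} we produce the deep point and finish the proofs of both theorems.

\section{Cluster varieties}\label{sec:prelim}

\subsection{Cluster algebras}
All exchange matrices are skew-symmetrizable and have no zero column. We draw an arrow $i\to j$ when $b_{ij}>0$. Given a seed with matrix $\tB=(b_{ij})$ and variables $u_1,\dots,u_{n+m}$, put
\[
\hy_k=\prod_i u_i^{b_{ik}}=M_k^+/M_k^-,
\]
where $M_k^\pm$ are coprime monomials. The exchange relation is $u_ku_k'=M_k^++M_k^-$. Matrix mutation at $k$ can be read off from the $\hy_j$ by the following rule.
\begin{equation}\label{eq:rule}
\parbox{0.85\textwidth}{Invert $\hy_k$. In every other $\hy_j$, replace $u_k$ by $M_k^+/u_k'$ if it occurs in the numerator, and by $M_k^-/u_k'$ if it occurs in the denominator.}
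\end{equation}

Besides the Laurent phenomenon, we use two standard results. Both are proved over $\Z$, and the formulas they provide can be read in any field.

\begin{theorem}[{\cite[Corollary 6.3]{FZ4}}]\label{thm:separation}
Up to a Laurent monomial in the frozen variables, the cluster variable obtained from a seed by a sequence of mutations equals
\[
u_1^{g_1}\cdots u_n^{g_n}F(\hy_1,\dots,\hy_n).
\]
The integers $g_i$ and the integer polynomial $F$ depend only on the exchange matrix of the seed and on the sequence.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.9]{BFZ}}]\label{thm:bound}
If $\tB$ has full rank, then a function that is Laurent in one seed and in its $n$ neighbors is Laurent in every seed.
\end{theorem}

\subsection{Changing the coefficients}
We will send frozen variables to nonzero constants. The exchange binomials remain nonzero, so mutations remain birational. The Laurent phenomenon, rule \eqref{eq:rule} and Theorem \ref{thm:separation} therefore persist. After such a specialization we only keep track of cluster variables up to nonzero scalars.

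The next statement is not needed for the main theorems, but it limits where examples can occur. Rescalings of this kind appear in \cite{fraser,LSI}.

\begin{proposition}\label{prop:span}
Let $\tB$ and $\tB'$ be extensions of one exchange matrix whose rows have the same span over $\Q$. Then $A(\tB)=U(\tB)$ if and only if $A(\tB')=U(\tB')$.
\end{proposition}

\begin{proof}
Comparing both matrices with the one that has the frozen rows of each, we may assume that $\tB'$ is $\tB$ with one more row. Call the new frozen variable $y$. Write the new row as a combination of the old ones, with coefficients $\rho_i\in\frac1N\Z$, and let $L=K[y^{\pm1/N}]$. The substitution $u_i\mapsto y^{\rho_i}u_i$ takes the $\hy_k$ of $\tB$ to those of $\tB'$. By Theorem \ref{thm:separation} it matches the cluster variables up to units. Hence it identifies $A(\tB)\otimes_KL$ with $A(\tB')\otimes_{K[y^{\pm1}]}L$, and does the same for the Laurent ring of each seed. Now $L$ is free over both $K$ and $K[y^{\pm1}]$, and tensoring with a nonzero free module preserves intersections and strict inclusions.
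\end{proof}

\subsection{Zero sets and local acyclicity}
The arguments in this subsection go back to Muller \cite{muller,muller2}; see also \cite{LSII}. A set $I$ of mutable vertices of a seed is \emph{independent} if no arrow joins two of its elements. For such a set, let
\[
R_I=K[\,u_j^{\pm1}\ (j\notin I),\ u_i,\ u_i'\ (i\in I)\,].
\]

\begin{lemma}\label{lem:chart}
We have $U\subseteq R_I$. As an algebra over $K[u_j^{\pm1}:j\notin I]$, the ring $R_I$ is defined by the exchange relations at the vertices of $I$.
\end{lemma}

\begin{proof}
The binomials $P_i=u_iu_i'$, for $i\in I$, involve no variable from $I$. Expand an element of $U$ in the variables from $I$, and consider the coefficient of $\prod_i u_i^{n_i}$. The element is Laurent in the seed obtained by mutating at all $i$ with $n_i<0$. So this coefficient is divisible by $\prod_{n_i<0}P_i^{-n_i}$, which proves the inclusion. For the second claim, the exchange relations reduce every monomial to ones divisible by no product $u_iu_i'$, and these are linearly independent over $K[u_j^{\pm1}:j\notin I]$.
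\end{proof}

The \emph{zero set} of a prime $\fp\subset A$ in a seed is the set of vertices whose variables lie in $\fp$.

\begin{lemma}\label{lem:zeros}
A zero set that contains no oriented cycle is independent.
\end{lemma}

\begin{proof}
If $u_k\in\fp$, then $M_k^+\in\fp$ if and only if $M_k^-\in\fp$. So a vertex of the zero set that receives an arrow from the zero set also sends one to it. Any arrow in the zero set thus continues to an oriented cycle.
\end{proof}

Following \cite{muller}, $A$ is \emph{locally acyclic} if $\Spec(A)$ is covered by open sets of the following kind. One inverts some variables of a seed, and requires the localization to be the cluster algebra obtained by freezing them and to have an acyclic seed.

\begin{lemma}\label{lem:la}
The algebra $A$ is locally acyclic if and only if every prime has an independent zero set in some seed. In this case $A=U$.
\end{lemma}

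\begin{proof}
One direction is Lemma \ref{lem:zeros}. Conversely, suppose that $\fp$ has an independent zero set $I$. By Lemma \ref{lem:chart}, inverting the other variables of that seed turns $A$ into $R_I$. This is the cluster algebra obtained by freezing them, and its mutable part has no arrows. Moreover $U\subseteq R_I\subseteq A_\fp$. If this holds for all $\fp$, then $U\subseteq\bigcap_\fp A_\fp=A$.
\end{proof}

\section{Two squares}\label{sec:squares}

\subsection{Standard seeds}
We treat $B$ and $\hB$ together. In the case of $B$ we set $\bar x_i=x_i$. In the case of $\hB$, mutating at $x_i$ means mutating at both $x_i$ and $\bar x_i$. Write $X_i=x_i\bar x_i$, and similarly $X_i'=x_i'\bar x_i'$ after mutation.

\begin{definition}
Let $\eta=\pm1$. A seed with specialized coefficients is \emph{standard} if its variables can be scaled and named so that
\[
\hy_z=\eta\,\frac{c_1c_2}{a_1a_2},\qquad \hy_{a_i}=\frac{z}{X_i},\qquad \hy_{c_i}=\frac{X_i}{z},\qquad \hy_{x_i}=\hy_{\bar x_i}=\frac{a_i}{c_i}.
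\]
We fix a standard seed $\Sigma$ and write $A_\eta$ for the $K$-algebra generated by all cluster variables obtained from it.
\end{definition}

Thus $A_\eta$ is the specialization at $y=\eta$ of the algebra in case (a) of Theorem \ref{thm:main}, and $A_1$ is the cluster algebra with trivial coefficients. In $\Sigma$ we have
\begin{equation}\label{eq:exchange}
zz'=a_1a_2+\eta c_1c_2,\qquad a_ia_i'=c_ic_i'=z+X_i,\qquad x_ix_i'=\bar x_i\bar x_i'=a_i+c_i .
\end{equation}

\begin{lemma}\label{lem:second}
Mutating $\Sigma$ at the vertices $x_1,x_2,z,a_2,c_2,x_2$, in this order, gives a standard seed $\Sigma^*$. The roles of $z,a_1,c_1,x_1,a_2,c_2,x_2$ are played by $z^*,c_1,a_1,x_1',z',d,x_2^*$, where
\[
a_2d=\eta c_1X_2'+z'c_2,\qquad c_2z^*=\eta z'c_1+a_1d,\qquad x_2'x_2^*=d+z'.
\]
\end{lemma}

\begin{proof}
Apply rule \eqref{eq:rule} and use $\eta^2=1$. Each row of the table lists the $\hy$ at the seven vertices after the indicated mutations.
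\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{|c|ccccccc|}
\hline
 & z & a_1 & c_1 & x_1 & a_2 & c_2 & x_2\\
\hline
x_1,x_2,z & \frac{\eta a_1a_2}{c_1c_2} & \frac{\eta c_2X_1'}{z'c_1} & \frac{a_1z'}{a_2X_1'} & \frac{c_1}{a_1} & \frac{\eta c_1X_2'}{z'c_2} & \frac{a_2z'}{a_1X_2'} & \frac{c_2}{a_2}\\
a_2 & \frac{a_1X_2'}{c_2d} & \frac{\eta c_2X_1'}{z'c_1} & \frac{a_1d}{c_2X_1'} & \frac{c_1}{a_1} & \frac{\eta z'c_2}{c_1X_2'} & \frac{\eta z'c_1}{a_1d} & \frac{d}{z'}\\
c_2 & \frac{z^*X_2'}{d^2} & \frac{X_1'}{z^*} & \frac{z^*}{X_1'} & \frac{c_1}{a_1} & \frac{(z')^2}{z^*X_2'} & \frac{\eta a_1d}{z'c_1} & \frac{d}{z'}\\
x_2 & \frac{z^*}{X_2^*} & \frac{X_1'}{z^*} & \frac{z^*}{X_1'} & \frac{c_1}{a_1} & \frac{X_2^*}{z^*} & \frac{\eta a_1d}{z'c_1} & \frac{z'}{d}\\
\hline
\end{array}
\]
The last row is standard, with the stated roles.
\end{proof}

The definition of a standard seed is symmetric in the indices $1$ and $2$. So there is also a standard seed in which $x_2'$ plays the role of $x_1$.

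\subsection{Weights}
Define a \emph{weight} $w=(w_1,w_2,w_3)$ by
\[
\begin{gathered}
w(z)=(0,0,2),\qquad w(x_i)=w(\bar x_i)=(0,0,1),\\
w(a_1)=w(c_1)=(1,0,1),\qquad w(a_2)=w(c_2)=(0,1,1).
\end{gathered}
\]
For $\hB$ we use two more gradings. For $i=1,2$, the grading $w_{3+i}$ is $1$ on $x_i$, is $-1$ on $\bar x_i$, and is $0$ on the other variables of $\Sigma$. Every $\hy$ has degree zero in all these gradings. Hence cluster variables are homogeneous, with degrees that depend neither on $\eta$ nor on $K$. For instance, $w(z')=(1,1,0)$, $w(x_1')=(1,0,0)$ and $w(x_2')=(0,1,0)$.

The only geometric input in this paper is the following theorem, stated in the case we need.

\begin{theorem}[{\cite{FST}, \cite[Chapter 8]{FT}}]\label{thm:FT}
Take a tagged triangulation of the sphere with five punctures. The cluster variables of its coefficient-free cluster algebra are the lambda lengths of tagged arcs. These are measured from the chosen horocycle at a plain end, and from the conjugate horocycle, whose length is reciprocal, at a notched end.
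\end{theorem}

\begin{lemma}\label{lem:weights}
For $\hB$, every cluster variable satisfies $|w_1|+\dots+|w_5|=2$. For $B$, every cluster variable has $w\neq0$.
\end{lemma}

\begin{proof}
Number the punctures $1,\dots,5$. Let $z$ be a loop at $3$ that separates $\{1,4\}$ from $\{2,5\}$. Let $x_i$ and $\bar x_i$ be the plain and notched versions, at $3+i$, of an arc from $3$ to $3+i$ that does not cross $z$. Complete these to a triangulation with two arcs $a_i,c_i$ from $3$ to $i$. Its matrix is $\hB$.

Moving the horocycle at the puncture $p$ multiplies each lambda length by a power of one constant. The exponent is the number of plain ends at $p$ minus the number of notched ends at $p$. It agrees with $w_p$ on $\Sigma$, hence on every cluster variable. A tagged arc has two ends, and they carry the same tag if they lie at the same puncture. This proves the first claim.

Now mutate $\hB$ only in the way agreed above. The vertices $x_i$ and $\bar x_i$ then remain nonadjacent, with equal rows and columns. Merging them, by adding their rows and keeping one column, turns $\hB$ into $B$ and commutes with these mutations. So each cluster variable for $B$ has the same weight $w$ as a variable in one of these seeds. In such a seed, $w_{3+i}$ takes the values $1$ and $-1$ at the vertices $x_i,\bar x_i$ and vanishes elsewhere. This follows by induction, because the two variables enter other exchange relations only through their product. Thus $|w_4|+|w_5|\leq1$, and $w\neq0$.
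\end{proof}

\subsection{Rescalings}
Define
\begin{equation}\label{eq:v}
v_i=\frac{z+X_i}{a_ic_i}\quad(i=1,2),\qquad
v_3=\frac{X_1'}{a_1c_1}+\frac{\eta X_2'}{a_2c_2}+z'\Big(\frac{\eta}{a_1c_2}+\frac1{a_2c_1}\Big).
\end{equation}
The weight of $v_p$ is $-2$ in coordinate $p$ and $0$ in the other two.

\begin{proposition}\label{prop:rescale}
If $u$ is a cluster variable of $A_\eta$ and $p\in\{1,2,3\}$, then $v_p^{w_p(u)}u$ is a cluster variable, up to a scalar.
\end{proposition}

\begin{proof}
Let $p=1$ and mutate $\Sigma$ at $c_1$. By \eqref{eq:rule}, the new seed has
\[
\hy_{a_1}=\hy_{c_1}=\frac z{X_1},\qquad \hy_{x_1}=\hy_{\bar x_1}=\frac{a_1c_1'}{z},\qquad \hy_z=\frac{\eta X_1c_2}{a_1c_1'a_2},
\]
and the remaining $\hy$ involve neither $a_1$ nor $c_1'$. Let $s$ be the field automorphism that swaps $a_1$ and $c_1'$ and fixes the other variables of this seed. The swap is a symmetry of the exchange matrix, and $s$ fixes every $\hy$. By Theorem \ref{thm:separation}, $s$ permutes the cluster variables up to scalars. Now $s(a_1)=v_1a_1$ and $s(c_1)=v_1c_1$, while $s$ fixes the other variables of $\Sigma$. Hence $s(u)=v_1^{w_1(u)}u$. The case $p=2$ is the same.

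For $p=3$, apply this argument to the seed $\Sigma^*$ of Lemma \ref{lem:second}. The grading $w_3$ equals $1$ on $a_1$ and $c_1$, and vanishes on the other variables of $\Sigma^*$. The rescaling factor is $(z^*+X_1')/(a_1c_1)$. Eliminating $d$ gives
\[
z^*=\frac{\eta z'c_1}{c_2}+\frac{z'a_1}{a_2}+\frac{\eta a_1c_1X_2'}{a_2c_2},
\]
so this factor is $v_3$.
\end{proof}

\section{Trivial coefficients}\label{sec:trivial}

\subsection{Statement of the theorem}
This section proves the positive halves of Theorems \ref{thm:main} and \ref{thm:quiver}.

\begin{theorem}\label{thm:trivial}
Let $\operatorname{char}K\neq2$. For both $B$ and $\hB$, the algebra $A_1$ is locally acyclic and equals its upper cluster algebra.
\end{theorem}

\subsection{Reductions}
The sign in Example \ref{ex:sign} reappears as the constant in an identity.

\begin{lemma}\label{lem:identity}
We have
\[
v_1X_1'+\eta v_2X_2'+v_3X_1-v_1v_3a_1c_1=2(1+\eta).
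\]
\end{lemma}

\begin{proof}
Put $r_i=a_i/c_i+c_i/a_i$. Since $X_iX_i'=(a_i+c_i)^2$, we have
\[
v_iX_i'=\frac{zX_i'}{a_ic_i}+r_i+2 .
\]
Also
\[
zz'\Big(\frac{\eta}{a_1c_2}+\frac1{a_2c_1}\Big)=(a_1a_2+\eta c_1c_2)\Big(\frac{\eta}{a_1c_2}+\frac1{a_2c_1}\Big)=r_1+\eta r_2 .
\]
Therefore $zv_3=v_1X_1'+\eta v_2X_2'-2(1+\eta)$. Substitute $z=v_1a_1c_1-X_1$ on the left.
\end{proof}

\begin{corollary}\label{cor:reduce}
Let $\operatorname{char}K\neq2$ and let $\fp$ be a prime of $A_1$. There is a standard seed in which $X_1\notin\fp$ or $a_1c_1\notin\fp$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:rescale}, the algebra $A_1$ contains
\[
v_ix_i',\quad v_i\bar x_i'\quad(i=1,2),\qquad v_3x_1,\quad v_3\bar x_1,\qquad v_1v_3a_1,\quad v_1v_3c_1 .
\]
So the four terms on the left in Lemma \ref{lem:identity} lie in $A_1$, and their squares are divisible in $A_1$ by $X_1'$, $X_2'$, $X_1$ and $a_1c_1$, respectively. For example, $(v_1X_1')^2=(v_1x_1')(v_1\bar x_1')X_1'$. The right-hand side is $4$, which is a unit. Hence one of $X_1',X_2',X_1,a_1c_1$ is not in $\fp$. In the last two cases we take $\Sigma$. In the first two we take the standard seeds provided by Lemma \ref{lem:second} and by symmetry.
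\end{proof}

\subsection{Proof of Theorem \ref{thm:trivial}}
Let $\fp$ be a prime of $A_1$. By Lemmas \ref{lem:zeros} and \ref{lem:la}, it suffices to find a seed in which the zero set of $\fp$ contains no oriented cycle. Start from the seed given by Corollary \ref{cor:reduce}.

\medskip
{\bf Case 1. $z\notin\fp$.} Every oriented cycle passes through $z$, so this seed works.

\medskip
{\bf Case 2. $z\in\fp$.} Then $a_1,c_1\notin\fp$. This is clear if $a_1c_1\notin\fp$, and it follows from $a_1a_1'=c_1c_1'=z+X_1$ if $X_1\notin\fp$.

Mutate at $a_2$ and then at $z$, and consider the full subquiver on the vertices $z,a_2,c_2,x_2,\bar x_2$. After the first mutation its arrows are
\[
z\to x_2,\bar x_2,\qquad x_2,\bar x_2\to a_2,c_2,\qquad a_2,c_2\to z .
\]
The second mutation cancels the arrows from $x_2,\bar x_2$ to $a_2,c_2$, and leaves a star centered at $z$. The variables $a_1,c_1$ have not changed, and they are still the only neighbors of $x_1$ and $\bar x_1$. So the new zero set lies in the disjoint union of a star and isolated vertices. It contains no oriented cycle. \hfill$\square$

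\section{Deep points from frozen variables}\label{sec:deep}

\subsection{A curve through the locus}
In this subsection $\eta=-1$ and $K$ is arbitrary. The set $I=\{z,x_1,\bar x_1,x_2,\bar x_2\}$ is independent in $\Sigma$, so $A_{-1}\subseteq R_I$ by Lemma \ref{lem:chart}. The functions $v_1,v_2,v_3$ also lie in $R_I$. Define $\phi:R_I\to K[\epsilon]$ by
\[
\begin{gathered}
a_1,a_2\mapsto1,\qquad c_1,c_2\mapsto-1,\qquad z,z'\mapsto0,\\
x_1,\bar x_1,x_2',\bar x_2'\mapsto0,\qquad x_1',\bar x_1',x_2,\bar x_2\mapsto\epsilon .
\end{gathered}
\]
These values satisfy the relations \eqref{eq:exchange} at the vertices of $I$, precisely because $\eta=-1$. So $\phi$ is well defined. At $\epsilon=0$, every variable of $I$ vanishes together with its mutation. By \eqref{eq:v},
\begin{equation}\label{eq:phiv}
\phi(v_1)=0,\qquad \phi(v_2)=\phi(v_3)=-\epsilon^2 .
\end{equation}
The next proposition carries these zeros from $\Sigma$ to all seeds.

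\begin{proposition}\label{prop:vanish}
Let $M$ be a nonempty product of cluster variables of $A_{-1}$ with $w(M)=0$. Then $\phi(M)$ is divisible by $\epsilon$. In the case of $B$, it is divisible by $\epsilon^4$.
\end{proposition}

\begin{proof}
Write $M=u_1\cdots u_r$. Applying Proposition \ref{prop:rescale} once for each negative coordinate of $w(u_j)$, we get
\[
u_j=u_j^+\prod_{p=1}^3v_p^{\max(-w_p(u_j),\,0)},
\]
where $u_j^+\in A_{-1}$ has weight $(|w_1(u_j)|,|w_2(u_j)|,|w_3(u_j)|)$. Let $N$ be the total number of factors $v_p$ in these expressions. Since $w(M)=0$,
\[
2N=\sum_{j=1}^r\sum_{p=1}^3|w_p(u_j)| .
\]
By \eqref{eq:phiv}, $\phi(M)$ is divisible by $\epsilon^{2N}\prod_j\phi(u_j^+)$. This settles the case $N\geq2$. For $\hB$ it also settles the case $N=1$.

\medskip
{\bf Case 1. $N=0$.} Then $w(u_1)=0$. By Lemma \ref{lem:weights} we are in the case of $\hB$, and $w_4(u_1)$ or $w_5(u_1)$ is nonzero. The only generators of $R_I$ on which $w_4$ or $w_5$ is nonzero are $x_i,\bar x_i,x_i',\bar x_i'$. Their images are divisible by $\epsilon$, hence so is $\phi(u_1)$.

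\medskip
{\bf Case 2. $N=1$, for $B$.} No $u_j$ has weight zero, and the weights add up to zero. So $r=2$, and $w_1+w_2+w_3$ equals $1$ on both $u_1^+$ and $u_2^+$. The only generators of $R_I$ on which this sum is odd are $x_i$ and $x_i'$. Hence $\phi(u_1^+)$ and $\phi(u_2^+)$ are divisible by $\epsilon$, and $\phi(M)$ is divisible by $\epsilon^4$.
\end{proof}

\begin{corollary}\label{cor:deep}
For both $B$ and $\hB$, the cluster variables generate a proper ideal of $A_{-1}$. In the case of $B$, every element of $A_{-1}$ of weight zero has image in $K+\epsilon^4K[\epsilon]$.
\end{corollary}

\begin{proof}
An element of weight zero is a constant plus a linear combination of products $M$ as in Proposition \ref{prop:vanish}. This gives the second claim. If the ideal contained $1$, then $1$ would be a linear combination of such products alone, and $\phi(1)$ would be divisible by $\epsilon$.
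\end{proof}

\subsection{A function that vanishes too slowly}
We now work with $B$. Mutate a standard seed at $z,c_1,a_2$, in this order. By \eqref{eq:rule}, the new variables are $z'$, $e$ and $f$, where
\[
c_1e=z'x_1^2+a_1a_2,\qquad a_2f=\eta x_1^2c_2+ex_2^2,
\]
and the resulting seed has $\hy_{x_1}=f/x_2^2$ and $\hy_{x_2}=\eta x_1^2/f$. For an arbitrary extension $\tB$ of $B$, the same three mutations give a seed with
\[
\hy_{x_1}=\mu_1f/x_2^2,\qquad \hy_{x_2}=\mu_2x_1^2/f,
\]
where $\mu_1,\mu_2$ are Laurent monomials in the frozen variables. In this seed, put
\[
\alpha=\frac{x_2}{x_1}\big(1+\hy_{x_1}+\hy_{x_1}\hy_{x_2}\big)=\frac{x_2^2+\mu_1f+\mu_1\mu_2x_1^2}{x_1x_2}.
\]
Geometrically, $\alpha$ measures an arc that joins the two orbifold points.

\begin{lemma}\label{lem:alphaU}
For every extension $\tB$ of $B$, we have $\alpha\in U(\tB)$.
\end{lemma}

\begin{proof}
First take principal coefficients at this seed, and work over $\Z$. The exchange relations at $x_1$ and $x_2$ are $x_1x_1''=x_2^2+\mu_1f$ and $x_2x_2''=f+\mu_2x_1^2$. They give
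\[
\alpha=\frac{x_1''+\mu_1\mu_2x_1}{x_2}=\frac{x_2+\mu_1x_2''}{x_1}.
\]
Moreover, $\alpha$ is a polynomial in the other mutable variables. So it is Laurent in all neighboring seeds, and hence in all seeds by Theorem \ref{thm:bound}.

For general $\tB$, send each principal coefficient to the frozen part of the corresponding $\hy$. By Theorem \ref{thm:separation}, this takes cluster variables to cluster variables, up to frozen monomials. It therefore takes the Laurent expansions of $\alpha$ to Laurent expansions.
\end{proof}

\begin{lemma}\label{lem:alphaA}
For the standard seed with $\eta=-1$, we have $\alpha\notin A_{-1}$.
\end{lemma}

\begin{proof}
Here $\alpha=(x_2^2+f+\eta x_1^2)/(x_1x_2)$. Eliminating $f$ and $e$, and using \eqref{eq:exchange}, we find
\[
\alpha=\frac{\eta x_1x_2'}{a_2}+\frac{z'x_1x_2}{a_2c_1}+\frac{x_1'x_2}{c_1}\in R_I .
\]
Thus $w(\alpha)=0$ and $\phi(\alpha)=-\epsilon^2$. Now apply Corollary \ref{cor:deep}.
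\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:quiver}}
The statements about trivial coefficients in characteristic different from $2$ are Theorem \ref{thm:trivial}. Let $\tB$ be an extension of $B$ or of $\hB$ as in (a), (b) or (c), and let $\overline K$ be an algebraic closure of $K$.

In each case, the initial cluster torus has a $\overline K$-point $t$ at which $\hy_z=-1$ and every other $\hy_k$ equals $1$. In case (a), set the frozen variable to $-1$ and all other variables to $1$. In case (b), the map of tori given by the $\hy_k$ is surjective on $\overline K$-points. In case (c), set all variables to $1$.

Let $\psi$ send each initial mutable variable $u_i$ to $t_iu_i$, and each frozen variable $u_j$ to $t_j$. It takes the initial $\hy_k$ to those of a standard seed with $\eta=-1$, over $\overline K$. By Theorem \ref{thm:separation}, it takes each cluster variable to a nonzero multiple of the corresponding cluster variable of $A_{-1}$. In particular, $\psi(A(\tB))\subseteq A_{-1}$.

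Suppose that $\tB$ extends $B$. The $\hy_k$ of later seeds are determined by the initial ones through \eqref{eq:rule}, so $\psi(\alpha)$ is a nonzero multiple of the element in Lemma \ref{lem:alphaA}. Hence $\alpha\notin A(\tB)$, while $\alpha\in U(\tB)$ by Lemma \ref{lem:alphaU}. This proves Theorem \ref{thm:main}.

Suppose that $\tB$ extends $\hB$. By Corollary \ref{cor:deep}, some prime of $A_{-1}$ contains every cluster variable. Its preimage under $\psi$ is a prime of $A(\tB)$ whose zero set, in every seed, consists of all mutable vertices. Mutation preserves connectedness, so this set is never independent. By Lemma \ref{lem:la}, $A(\tB)$ is not locally acyclic. This proves Theorem \ref{thm:quiver}. \hfill$\square$

\begin{remark}
We leave two variants of the question open. First, the matrix in Theorem \ref{thm:main} is not skew-symmetric. For quivers we prove that local acyclicity depends on the coefficients, but not that $A=U$ does; after unfolding, the arc measured by $\alpha$ is a cluster variable. Second, our dependence on the coefficients holds over every field of characteristic different from $2$, but not over $\Z$. Reduction modulo $2$ shows that $\alpha\notin A$ over $\Z$, whatever the coefficients.
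\end{remark}

\end{document}
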